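\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{titlepage}
\thispagestyle{empty}

\bigskip

\begin{center}
{\Large \textbf{Exact Viscosities of Anisotropic\\[2mm] Holographic Superfluids}}\\
\vspace{1.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\begin{abstract}
We express the viscosity tensor of the $p$-wave superfluid dual to five-dimensional
Einstein-$SU(2)$-Yang-Mills theory in terms of horizon data, for any temperature and any strength of
the back reaction. Because the axis of the condensate is free to rotate, $4\pi\eta_{xy}/s$ is strictly
smaller than the ratio of horizon metric components proposed earlier. That ratio applies only when a source
pins the axis. We prove that $\eta_{xy}/s>1/4\pi$ on every background with a nodeless condensate.
Near the critical point the Kubo limit gives $5/288$ for the leading coefficient of the double
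expansion, in place of the value $29/896$ in the literature.
\end{abstract}
\end{titlepage}

\tableofcontents
\newpage

\section{Introduction}

An isotropic fluid with a dual in Einstein gravity has shear viscosity $\eta=s/4\pi$, where $s$ is the entropy
density \cite{KSS,IL}. Kovtun, Son and Starinets (KSS) proposed this value as a lower bound. Once rotations are
broken there are several shear viscosities, and an external source of anisotropy can push one of them below the
bound \cite{RS,JST}.

The standard model of {\it spontaneous} anisotropy is the $p$-wave superfluid of the
Einstein-$SU(2)$-Yang-Mills system \cite{GP,BHMS2,Ammon}. A vector condensate along $x$ breaks $SO(3)$ to $SO(2)$,
and a parameter $\alpha$ controls its back reaction. Conformal symmetry leaves three viscosities \cite{EFZ}:
$\eta_{yz}$, $\eta_{xy}$, and a coefficient $\lambda$ for the difference of normal stresses. The first
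equals $s/4\pi$ \cite{NO,EKZ1}. The other two were computed numerically in \cite{EKZ1,EKZ2,EFZ} and were found to lie above
$s/4\pi$. To our knowledge this observation has not been proved.

There are two analytic results for $\eta_{xy}$. Basu and Oh \cite{BO} expanded in $\alpha$ and in the order
parameter $\varepsilon$ (their $\varepsilon\tilde D_1$), and obtained
$4\pi\eta_{xy}/s=1+\frac{29}{896}\alpha^2\varepsilon^2$. Baggioli, Cremonini, Early, Li and Sun
\cite{BCELS} later obtained $4\pi\eta_{xy}/s=G_{yy}/G_{xx}$, evaluated at the horizon, and stated this for all temperatures
and for both explicit and spontaneous breaking. The two results are incompatible, since near the critical point the metric ratio is
$1+\frac1{48}\alpha^2\varepsilon^2$ \cite{Oh}.

In this note we show that neither is the Kubo viscosity of the spontaneously broken phase, and we find that viscosity without
expanding in $\alpha$ or $\varepsilon$. The broken rotations give a normalizable static mode, so the zero frequency
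equations do not determine the response to a shear. The amplitude of this mode is fixed at the next order
in frequency by a balance of torques, which we evaluate exactly. Our use of static solutions and radially
conserved quantities follows the membrane argument of \cite{IL} and the treatment of scalar superfluids in \cite{DK}.

The answer depends on two numbers at the horizon,
\begin{equation}
\label{data}
\Delta=\left.\frac{G_{yy}}{G_{xx}}\right|_H-1,\qquad
\xi=\left.2\alpha^2\,\frac{(A^1_x)^2}{G_{xx}}\right|_H .
\end{equation}
For every black brane whose condensate $A^1_x(r)$ has no source and no node, we show that
\begin{equation}
\label{main}
\frac{4\pi\eta_{xy}}{s}=\frac{1+\Delta}{1+\Delta^2/\xi},
\qquad\qquad 0<\Delta<\frac{\sqrt e}{2}\,\xi .
\end{equation}
Since $\sqrt e<2$, the KSS bound holds strictly throughout the superfluid phase. If the equilibrium state is
locally determined by its energy and charge densities, as hydrodynamics presupposes, we also find
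\begin{equation}
\label{mainlambda}
\frac{4\pi\lambda}{s}=1+\frac{\xi}{3},
\end{equation}
which completes the viscosity tensor. We then obtain the critical exponent at finite $\alpha$, a question raised in \cite{EKZ1},
and derive two crossover functions which explain the differences from \cite{BO} and \cite{BCELS}.
We take the existence of the backgrounds from \cite{Ammon,BO}. No numerical computation is made here.

\section{Holographic Setup and Horizon Data}

With the $AdS$ radius set to one and $\alpha=\kappa_5/g$, the theory is
\begin{equation}
I=\frac{1}{2\kappa_5^2}\int d^5x\sqrt{-G}\left(R+12-\frac{\alpha^2}{2}F^a_{MN}F^{aMN}\right).
\end{equation}
We use the coordinates of \cite{BCELS},
\begin{equation}
\label{ansatz}
ds^2=-u\,dt^2+\frac{dr^2}{u}+h\,dx^2+v\,(dy^2+dz^2),\qquad A=\phi\,\tau^3dt+w\,\tau^1dx,
\end{equation}
where all functions depend on $r$, and we write $q=h/v$ and $\gamma=v\sqrt h$. The Yang-Mills equations are
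\begin{equation}
\label{YM}
\left(\frac{\gamma u}{h}w'\right)'=-\frac{\gamma\phi^2}{uh}\,w,\qquad
(\gamma\phi')'=\frac{\gamma w^2}{uh}\,\phi .
\end{equation}
Let $\rho$ be the proper distance from the horizon, and let a dot denote $\partial_\rho=\sqrt u\,\partial_r$. Define
\begin{gather*}
H_t=\frac{\dot u}{2u},\qquad H_x=\frac{\dot h}{2h},\qquad H_y=\frac{\dot v}{2v},\qquad K=H_t+H_x+2H_y,\\
e_r^2=\alpha^2\phi'^2,\qquad e_x^2=\frac{\alpha^2\phi^2w^2}{uh},\qquad m^2=\frac{\alpha^2uw'^2}{h}.
\end{gather*}
The Einstein equations then read
\begin{align}
\dot H_t+KH_t&=4+\tfrac13\left(2e_r^2+2e_x^2+m^2\right),\label{Et}\\
\dot H_x+KH_x&=4-\tfrac13\left(e_r^2-2e_x^2+2m^2\right),\label{Ex}\\
\dot H_y+KH_y&=4-\tfrac13\left(e_r^2+e_x^2-m^2\right),\label{Ey}\\
2H_tH_x+4H_tH_y+4H_xH_y+2H_y^2&=12-e_r^2+e_x^2+m^2.\label{Ec}
\end{align}

We consider any solution with $\alpha>0$ and the following properties.
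\begin{itemize}
\item There is a regular horizon at $r=r_H$, with $u=\phi=0$ and $u'=4\pi T>0$. The solution is smooth outside it, with $u,h,v>0$.
\item At large $r$, $u,h,v=r^2+O(r^{-2})$, $\phi\to\mu$ and $w=w_2/r^2+O(r^{-4})$. The absence of a constant term in $w$ means that
the breaking is spontaneous.
\item $w>0$ for $r_H\le r<\infty$. This selects the branch that describes the superfluid phase.
\end{itemize}
A subscript $H$ denotes a horizon value. Thus $s=2\pi\gamma_H/\kappa_5^2$, $\Delta=v_H/h_H-1$ and
$\xi=2\alpha^2w_H^2/h_H$.

\subsection{A First Integral and a Bound on the Anisotropy}

By Eq.~(\ref{YM}), $\gamma uw'/h$ decreases from zero at the horizon to $-2w_2$ at the boundary. As $w$ is not
constant, $w'\le0$ and $w_2>0$. The difference of Eqs.~(\ref{Ex}) and (\ref{Ey}) is
\begin{equation}
\big(\gamma u\,(\ln q)'\big)'=2\gamma\,(e_x^2-m^2)=-2\alpha^2\left(\frac{\gamma u}{h}ww'\right)',
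\end{equation}
where the second step uses Eq.~(\ref{YM}). Both differentiated quantities vanish at the horizon, so
\begin{equation}
\label{first}
v\,q'=-2\alpha^2ww' .
\end{equation}
Hence $q$ increases to its boundary value $1$, and $\Delta>0$. It also follows that $q=1+O(r^{-6})$. The equilibrium
pressure is therefore isotropic, as expected on thermodynamic grounds \cite{DG}.

To bound $\Delta$ from above we need a lower bound on $v$. The right hand side of Eq.~(\ref{Ey}) has no evident
sign, so we do not assume that $v$ is monotonic. In Appendix~\ref{AppA} we construct a different monotonic function and
prove that
\begin{equation}
\label{vbound}
v(r)>e^{-1/2}\,v_H\qquad\text{for all } r\ge r_H .
\end{equation}
Integrating Eq.~(\ref{first}) now gives
\begin{equation}
\alpha^2w_H^2=\int_{r_H}^\infty v\,q'\,dr>e^{-1/2}v_H(1-q_H)=e^{-1/2}h_H\Delta ,
\end{equation}
that is,
\begin{equation}
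\label{ineq}
0<\Delta<\frac{\sqrt e}{2}\,\xi<\xi .
\end{equation}

\section{Anisotropic Viscosities at Finite Back Reaction}

All perturbations below have zero spatial momentum and time dependence $e^{-i\nu t}$. They separate according to their
$SO(2)$ helicity. Helicity two gives $\eta_{yz}=s/4\pi$ \cite{NO,EKZ1}. We treat helicities one and zero in turn.

\subsection{Exact Value of $\frac{\eta_{xy}}{s}$}
\label{secxy}

Let $\Psi=\delta G_{xy}/v$, $a=\delta A^1_y$ and $b=\delta A^2_y$, and define
\begin{equation}
\Pi=\frac{uv}{\sqrt h}\left(v\Psi'+2\alpha^2w'a\right).
\end{equation}
The linearized equations were derived in \cite{EKZ1}; in our coordinates they are Eq.~(3.3) of \cite{BCELS}. With the help of
Eq.~(\ref{YM}) they become
\begin{align}
\Pi'&=-\frac{v}{u\sqrt h}\left(\nu^2v\Psi+2i\nu\alpha^2\phi w\,b\right),\label{eqP}\\
(u\sqrt h\,a')'&=\frac{uv}{\sqrt h}\,w'\Psi'-\frac{\sqrt h}{u}\left[(\nu^2+\phi^2)a-2i\nu\phi\,b\right],\label{eqa}\\
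(u\sqrt h\,b')'&=\frac{w^2}{\sqrt h}\,b+\frac{i\nu v\phi w}{u\sqrt h}\,\Psi
-\frac{\sqrt h}{u}\left[(\nu^2+\phi^2)b+2i\nu\phi\,a\right].\label{eqb}
\end{align}
We take $\nu$ real. An ingoing solution $Y=(\Psi,a,b)$ has the form
\begin{equation}
Y=e^{-i\nu r_*}\hat Y,\qquad r_*=-\int_r^\infty\frac{dr}{u},
\end{equation}
with $\hat Y$ regular at the horizon. By the Frobenius construction it is determined by the three numbers $\hat Y_H$, and
at fixed $\hat Y_H$ it is analytic in $\nu$ near $\nu=0$. The same is true of its boundary values $(\Psi_\infty,a_\infty,b_\infty)$.

The Kubo formula requires $(\Psi_\infty,a_\infty,b_\infty)=(1,0,0)$. The retarded Green's function is then
$G^R=\lim r^5\Psi'/(2\kappa_5^2\Psi)$, up to real counterterms \cite{EKZ1}, and $\eta_{xy}$ is the limit of
$\eta_{xy}(\nu)=-{\rm Im}\,G^R/\nu$ as $\nu\to0$. A conserved flux, given in Appendix~\ref{AppB}, moves this expression to the
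horizon:
\begin{equation}
\label{flux}
\frac{4\pi\eta_{xy}(\nu)}{s}=\frac{v_H}{h_H}|\hat\Psi_H|^2+\frac{2\alpha^2}{v_H}\left(|\hat a_H|^2+|\hat b_H|^2\right).
\end{equation}
It remains to find the limit of $\hat Y_H$.

At $\nu=0$ the field $b$ decouples, and we show in Appendix~\ref{AppB} that $b_\infty=0$ forces $b=0$. The regular
solutions for $(\Psi,a)$ form a two-dimensional space. It is spanned by $(1,0)$ and $(q,w)$, which are generated from the background by the
vector fields $x\partial_y$ and $y\partial_x$. The static solutions with $b_\infty=0$ are therefore
\begin{equation}
\label{static}
Y=\Psi_\infty\,(1,0,0)+c\,(q-1,\,w,\,0).
\end{equation}
The second term is a rigid rotation of the black brane. It vanishes at the boundary, so the static boundary
conditions leave $c$ free.

The constant $c$ is fixed by the conservation law associated with this rotation. In Appendix~\ref{AppB} we prove that every ingoing
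solution satisfies
\begin{equation}
\label{ward}
4\alpha^2w_2\,a_\infty=i\nu\,{\cal T}_\nu[Y],
\end{equation}
where ${\cal T}_\nu$ is linear in $\hat Y_H$ and continuous in $\nu$. On the solutions (\ref{static}),
\begin{equation}
\label{T0}
{\cal T}_0=h_H^{3/2}\left[\Delta(1+\Delta)\Psi_\infty-(\xi+\Delta^2)\,c\right].
\end{equation}
For $\nu\neq0$ the Kubo boundary conditions are thus equivalent to
\begin{equation}
(\Psi_\infty,\,{\cal T}_\nu,\,b_\infty)=(1,0,0).
\end{equation}
This is a $3\times3$ linear system for $\hat Y_H$ whose coefficients are continuous in $\nu$. By Eqs.~(\ref{static}) and (\ref{T0}) it is
invertible at $\nu=0$. Its solution therefore converges, as $\nu\to0$, to Eq.~(\ref{static}) with $\Psi_\infty=1$ and
\begin{equation}
\label{cstar}
c=c_*\equiv\frac{\Delta(1+\Delta)}{\xi+\Delta^2}.
\end{equation}
For $\Psi_\infty=1$ and general $c$, the right hand side of Eq.~(\ref{flux}) is
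\begin{equation}
\label{Q}
Q(c)=\frac{|1+\Delta-c\Delta|^2+\xi|c|^2}{1+\Delta}
=\frac{\xi(1+\Delta)}{\xi+\Delta^2}+\frac{\xi+\Delta^2}{1+\Delta}\,|c-c_*|^2 .
\end{equation}
Setting $c=c_*$, we obtain
\begin{equation}
\label{etaxy}
\frac{4\pi\eta_{xy}}{s}=\frac{1+\Delta}{1+\Delta^2/\xi}=1+\frac{\Delta(\xi-\Delta)}{\xi+\Delta^2}.
\end{equation}
Together with Eq.~(\ref{ineq}), this gives
\begin{equation}
\label{KSSbound}
1<\frac{1+\Delta}{1+\frac{\sqrt e}{2}\Delta}<\frac{4\pi\eta_{xy}}{s}<1+\Delta
\end{equation}
at every temperature and every $\alpha$.

The upper end of Eq.~(\ref{KSSbound}) is the formula of \cite{BCELS}. It was derived there by choosing the static
solution $c=0$ (their Eq.~(3.8)). By Eqs.~(\ref{ward}) and (\ref{T0}), any ingoing solution with that limit has a nonzero Yang-Mills source
$a_\infty$ at first order in $\nu$. The choice is therefore not allowed when the breaking is spontaneous.

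The result has the structure familiar from nematic liquids, where a free director rotates so as to minimize the
dissipation \cite{dGP}; here the dissipation is $Q(c)$. In the coordinates $\bar x=x+\frac12\Psi_\infty y$,
$\bar y=y+\frac12\Psi_\infty x$ the perturbation is an irrotational flow, and the condensate points along
$d\bar x+(c_*-\frac12)\Psi_\infty d\bar y$. The ratio of its angular velocity to the strain rate, known as the flow alignment
parameter, is $2c_*-1$. Since $c_*<1$ is equivalent to $\Delta<\xi$, the strict KSS bound says precisely that this
parameter has modulus less than one. In the language of liquid crystals, the superfluid is always of tumbling type.

\subsection{Exact Value of $\frac{\lambda}{s}$}

Take the boundary metric $g_{xx}=1+4\zeta$, $g_{yy}=g_{zz}=1-2\zeta$, with $\zeta\propto e^{-i\nu t}$. We define $\lambda$ by
\begin{equation}
\label{deflambda}
\langle T^x{}_x-T^y{}_y\rangle=-6\lambda\,\partial_t\zeta+O(\nu^2).
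\end{equation}
This is the coefficient studied in \cite{EFZ}, normalized to equal $\eta$ in the isotropic phase.

In this subsection we make one further assumption: a regular, static, source-free perturbation within the ansatz
(\ref{ansatz}) which changes neither the energy density nor the charge density is pure gauge. Here $T$ and $\mu$ are allowed to vary.
This is the statement that the conserved densities locally label the equilibrium states.

The relevant perturbations lie within the family
\begin{equation}
ds^2=g_{ij}dx^idx^j+h\,dx^2+v\,(dy^2+dz^2),\qquad A={\cal A}_i\,\tau^3dx^i+w\,\tau^1dx,
\end{equation}
where all fields depend on $x^i=(t,r)$. We have used $w>0$ to remove $A^2_x$ by a $\tau^3$ rotation. The equation for $w$
and the difference of the $xx$ and $yy$ Einstein equations are
\begin{equation}
\nabla^i\Big(\frac{\gamma}{h}\nabla_iw\Big)=\frac{\gamma}{h}{\cal A}^2w,\qquad
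\nabla^i(\gamma\nabla_i\ln q)=-\frac{2\alpha^2\gamma}{h}\left[(\nabla w)^2+{\cal A}^2w^2\right],
\end{equation}
where $\nabla$ and all contractions refer to $g_{ij}$. They imply the exact conservation law
\begin{equation}
\nabla^ij_i=0,\qquad j_i=\gamma\left(\partial_i\ln q+\frac{2\alpha^2}{h}\,w\,\partial_iw\right).
\end{equation}
By Eq.~(\ref{first}), $j_i$ vanishes on the background, so its linear perturbation is gauge invariant.

We first identify the limit $\nu\to0$. The rescaling $x\to(1+2\zeta)x$, $(y,z)\to(1-\zeta)(y,z)$ generates a static solution with the
required boundary metric,
\begin{equation}
\label{rescale}
\delta\ln q=6\zeta,\qquad \delta w=2\zeta w,\qquad \delta\gamma=\delta u=\delta\phi=0 .
\end{equation}
It leaves the energy and charge densities unchanged. The driven solution at $\nu\ne0$ also leaves them unchanged, by the boundary
conservation laws, because the strain preserves volume and the equilibrium pressure is isotropic. Expand the difference
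of the two radial profiles in a Laurent series in $\nu$. A leading term of order $\nu^k$ with $k\le0$ would be a static,
source-free perturbation with unchanged densities, and hence pure gauge. Up to a gauge transformation, the driven solution is therefore
Eq.~(\ref{rescale}) plus $O(\nu)$.

Now use the coordinates $(t_+,r)$ with $t_+=t+r_*$, in which ingoing perturbations are regular. To linear order,
\begin{equation}
\partial_rj^r=i\nu j_r,\qquad
j^r=u\,j_r-i\nu\gamma\left(\delta\ln q+\frac{2\alpha^2}{h}\,w\,\delta w\right).
\end{equation}
The solution (\ref{rescale}) has $j_r=0$, so $j_r=O(\nu)$ and $j^r$ is independent of $r$ at first order in $\nu$. Its value at the horizon is
\begin{equation}
j^r=\gamma_H\,(6+2\xi)\,\partial_t\zeta+O(\nu^2).
\end{equation}
At the boundary $j^r$ reduces to $r^5\partial_r\ln q$ at fixed $t$. By the Brown-York formula this is
$-2\kappa_5^2\langle T^x{}_x-T^y{}_y\rangle$, up to counterterms of order $\nu^2$. Comparison with Eq.~(\ref{deflambda}) gives
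\begin{equation}
\label{lambda}
\frac{4\pi\lambda}{s}=1+\frac{\xi}{3}.
\end{equation}
Finally, $\Delta(\xi-\Delta)\le\xi^2/4$ in Eq.~(\ref{etaxy}), so the three viscosities are always ordered:
\begin{equation}
0<\eta_{xy}-\eta_{yz}<\frac34\,(\lambda-\eta_{yz}).
\end{equation}

\subsection{Behavior near the Critical Point}

Near the point where the superfluid branches off the charged black brane, set $r_H=1$, $w=\varepsilon\chi(r)+O(\varepsilon^3)$
and $h,v=r^2+O(\varepsilon^2)$. Here $\chi$ is the zero mode, normalized so that $w_2=\varepsilon$. Up to $O(\varepsilon^4)$,
Eqs.~(\ref{first}) and (\ref{etaxy}) give
\begin{equation}
\xi=2\alpha^2\varepsilon^2\chi(1)^2,\qquad
\Delta=-\alpha^2\varepsilon^2\int_1^\infty\frac{(\chi^2)'}{r^2}\,dr,\qquad
\frac{4\pi\eta_{xy}}{s}-1=\Delta\Big(1-\frac{\Delta}{\xi}\Big).
\end{equation}
Since $\chi$ decreases, $0<\Delta/\xi<1/2$ at this order, and the coefficient of $\varepsilon^2$ in the last expression is strictly positive
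for every $\alpha$. Consequently $4\pi\eta_{xy}/s-1\propto(1-T/T_c)^\beta$ with $\beta=1$ exactly whenever
$\varepsilon^2\propto T_c-T$. This is the behavior of the second order transitions found for $\alpha<\alpha_c\approx0.365$ \cite{Ammon}. At a tricritical
point, where $\varepsilon^4\propto T_c-T$, one has $\beta=1/2$ instead.

For small $\alpha$ the zero mode is $\chi=r^2/(1+r^2)^2$ \cite{BHMS1}. Then $\xi=\alpha^2\varepsilon^2/8$,
$\Delta=\alpha^2\varepsilon^2/48$ and $c_*=1/6$. The relation $\mu/\pi T=4+\frac{71}{6720}\varepsilon^2$ of \cite{HP}
gives $1-T/T_c=\frac{71}{26880}\varepsilon^2$ at fixed $\mu$. At leading order in the double expansion,
\begin{align}
\frac{4\pi\eta_{xy}}{s}-1&=\frac{5}{288}\,\alpha^2\varepsilon^2=\frac{1400}{213}\,\alpha^2\Big(1-\frac{T}{T_c}\Big),\label{nearTc}\\
\frac{4\pi\lambda}{s}-1&=\frac{1}{24}\,\alpha^2\varepsilon^2=\frac{1120}{71}\,\alpha^2\Big(1-\frac{T}{T_c}\Big).
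\end{align}

Equation (\ref{nearTc}) differs from \cite{BO} for two reasons. The first is the order of limits. The mode $b$ relaxes at a rate of order
$\varepsilon^2$, so the limits $\nu\to0$ and $\varepsilon\to0$ do not commute. Keeping $\nu/\varepsilon^2$ fixed, we find in Appendix~\ref{AppC}
\begin{equation}
\label{crossTc}
\frac{4\pi\eta_{xy}(\nu)}{s}=1+\alpha^2\varepsilon^2\left[\frac{5}{288}+\frac{121}{9360}\,\frac{\nu^2}{\nu^2+\Gamma^2}\right],
\qquad \Gamma=\frac{9\,\varepsilon^2}{4550}.
\end{equation}
Expanding in $\varepsilon$ first, as in \cite{BO}, selects $\Gamma\ll\nu\ll1$, where the bracket equals $63/2080$. The second
reason is a sign in the boundary value of $\delta A^2_y$ in \cite{BO}, which turns $63/2080$ into $29/896$. We
identify it in the same appendix.

\subsection{Effect of a Small Source}

Suppose now that $w$ is nodeless and tends to a constant $w_0>0$, with $\mu\ne0$. The rotation mode in Eq.~(\ref{static}) then has
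$a_\infty=cw_0$, so the static boundary conditions impose $c=0$. We recover $4\pi\eta_{xy}/s=Q(0)=1+\Delta$, in agreement with
\cite{BCELS}. Equation (\ref{first}) still gives $\Delta>0$, which proves the KSS bound observed there for explicit breaking.

The two cases are joined by the limit $w_0,\nu\to0$ at fixed ratio. In Appendix~\ref{AppC} we obtain
\begin{equation}
\label{crosssource}
\frac{4\pi\eta_{xy}(\nu)}{s}=\frac{1+\Delta}{\xi+\Delta^2}\left[\xi+\Delta^2\frac{\Omega^2}{\nu^2+\Omega^2}\right],
\qquad \Omega=\frac{4\alpha^2w_0w_2}{h_H^{3/2}(\xi+\Delta^2)} .
\end{equation}
The rate $\Omega$ at which the axis relaxes toward the source is the rotational analogue of phase relaxation in a weakly
sourced superfluid \cite{DKP,AABGG}. For $\nu\ll\Omega$ the axis is pinned, and for $\nu\gg\Omega$ we return to
Eq.~(\ref{etaxy}). The zero frequency viscosity is thus discontinuous at $w_0=0$.

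The authors of \cite{BCELS} report numerical agreement with $1+\Delta$. They also report that at zero source their data differ from those of
\cite{EKZ1}, and move closer to them when the frequency is raised. By Eq.~(\ref{crosssource}), a residual source with
$\Omega\gg\nu$ would produce the value $1+\Delta$. We have not tested whether this accounts for their data.

\section*{Appendix}
\appendix

\section{Lower Bound on $v$}
\label{AppA}

Here we prove Eq.~(\ref{vbound}). Define
\begin{equation}
D=H_t+2H_y,\qquad S=2H_x+H_y,\qquad \Sigma=H_x-H_y .
\end{equation}
Then $K=D+H_x$ and $S=3H_y+2\Sigma=3H_x-\Sigma$. Equation (\ref{first}) gives $\Sigma\ge0$. From
Eqs.~(\ref{Et})--(\ref{Ey}),
\begin{equation}
\label{DS0}
\dot D+KD=12+m^2,\qquad \dot S+KS=12-e_r^2+e_x^2-m^2 .
\end{equation}
The constraint (\ref{Ec}) removes the electric fields from the second equation, and we are left with
\begin{align}
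\dot D&=12+m^2-D^2-H_xD,\label{Deq}\\
\dot S&=3H_tH_y-H_xS-2m^2=3DH_y-6H_y^2-H_xS-2m^2 .\label{Seq}
\end{align}
Near the horizon $H_t=1/\rho+O(\rho)$, while $H_x$, $H_y$, $e_x$ and $m$ are $O(\rho)$. Thus $S\to0$ and $D\to\infty$ as
$\rho\to0$, and Eq.~(\ref{DS0}) gives $SD\to6-e_r^2/2\le6$.

\paragraph{Signs.} The functions $\sqrt u\,\gamma H_t$ and $\sqrt u\,\gamma D$ both equal $2\pi T\gamma_H$ at the horizon.
They increase by Eqs.~(\ref{Et}) and (\ref{DS0}), so $H_t>0$ and $D>0$. By Eq.~(\ref{Seq}),
\begin{equation}
\partial_\rho\big(\sqrt{h/u}\;S\big)=-2\sqrt{h/u}\,\big(H_t\Sigma+m^2\big)\le0 .
\end{equation}
Since $\sqrt{h/u}\,S\to3$ at the boundary, $S>0$ for all $\rho>0$. Hence $H_x\ge S/3>0$.

\paragraph{Upper bounds.} We claim that $S<6$ and $SD<18$ everywhere. Both hold near the horizon. Suppose that there is a first
point at which one of them fails.

If $S=6$ and $SD\le18$ at that point, then $D\le3$. Equation (\ref{Seq}) gives
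$\dot S\le\frac38D^2-\frac13S^2<0$, so $S$ cannot have reached $6$ from below.

If $SD=18$ and $S\le6$ at that point, then $D\ge3$, $S\le2D$ and $H_xD\ge6$. Equations (\ref{Deq}) and (\ref{Seq}) give
\begin{equation}
\partial_\rho(SD)=-2\Sigma D^2-6DH_y^2+2S\,(6-H_xD)+m^2(S-2D).
\end{equation}
No term is positive, and the first two cannot both vanish because $S=3H_y+2\Sigma>0$. So $SD$ cannot have reached
$18$ from below. This proves the claim.

\paragraph{A monotonic function.} Consider
\begin{equation}
L=\frac32\ln v-\frac SD+9\min\Big(\frac1{D^2},\frac1{12}\Big).
\end{equation}
It is locally Lipschitz in $\rho$. Where $D^2\le12$, Eqs.~(\ref{Deq}) and (\ref{Seq}) give
\begin{equation}
\dot L=\frac{6H_y^2+2m^2}{D}+\frac{S}{D^2}\,(12-D^2+m^2)\ge0 .
\end{equation}
Where $D^2>12$ we must add $-18\dot D/D^3$, with the result
\begin{equation}
\dot L=\frac{6H_y^2}{D}+\frac{18H_x}{D^2}+\frac{(18-SD)(D^2-12)}{D^3}+\frac{m^2\,(2D^2+SD-18)}{D^3}\ge0 .
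\end{equation}
So $L$ is nondecreasing. Its horizon value is $\frac32\ln v_H$, and therefore
\begin{equation}
\frac32\ln\frac{v}{v_H}\ge\frac SD-\frac34>-\frac34 ,
\end{equation}
which is Eq.~(\ref{vbound}).

\section{Identities for the Helicity One Modes}
\label{AppB}

Here we derive the three facts used in Sec.~\ref{secxy}. At large $r$, a general solution of
Eqs.~(\ref{eqP})--(\ref{eqb}) has $\Psi=\Psi_\infty+O(r^{-2})$ and $\Pi=O(r^2)$, while $a$ and $b$ approach their boundary values
with corrections $O(r^{-2}\ln r)$. These estimates are uniform for small $\nu$ and bounded $\hat Y_H$. We will use the first of Eqs.~(\ref{YM}) in the form
\begin{equation}
\label{w2}
(u\sqrt h\,w')'=\frac{uv}{\sqrt h}\,w'q'-\frac{\sqrt h}{u}\,\phi^2w .
\end{equation}
This is Eq.~(\ref{eqa}) at $\nu=0$ with $(\Psi,a)=(q,w)$. That pair has $\Pi=0$ by Eq.~(\ref{first}), which checks directly that it is
a static solution.

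\paragraph{The flux.} For real $\nu$, the derivative of
\begin{equation}
\bar\Psi\,\Pi+2\alpha^2u\sqrt h\,(\bar aa'+\bar bb')
\end{equation}
is real, because by Eqs.~(\ref{eqP})--(\ref{eqb}) its mixed terms occur in complex conjugate pairs. The imaginary part of this expression is thus
independent of $r$. With the Kubo boundary conditions it equals $2\kappa_5^2\,{\rm Im}\,G^R$ at infinity. At the horizon $uY'+i\nu Y\to0$, and it equals
\begin{equation}
-\nu\left[\frac{v^2}{\sqrt h}|\hat\Psi|^2+2\alpha^2\sqrt h\,\big(|\hat a|^2+|\hat b|^2\big)\right]_H .
\end{equation}
Division by $-\nu\gamma_H$ gives Eq.~(\ref{flux}).

\paragraph{Absence of a zero mode of $b$.} Equations (\ref{eqb}), (\ref{w2}) and (\ref{first}) give
\begin{equation}
\label{wronskian}
\big[u\sqrt h\,(wb'-w'b)\big]'=\frac{w}{\sqrt h}\big(w^2+2\alpha^2uw'^2\big)\,b
+\frac{i\nu\phi w}{u\sqrt h}\,(vw\Psi-2ha)-\frac{\nu^2\sqrt h}{u}\,wb .
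\end{equation}
Set $\nu=0$ and take a nonzero regular solution, normalized to $b_H=1$. The bracket on the left is $u\sqrt h\,w^2(b/w)'$. It starts at zero and
increases for as long as $b>0$. Hence $b/w$ increases, $b$ stays positive, and the bracket has a positive limit at infinity. That
limit is $2w_2b_\infty$, so $b_\infty\ne0$. The conclusion also holds when $w\to w_0>0$, since $b/w$ increases.

\paragraph{The torque identity.} Define
\begin{equation}
{\cal R}=(q-1)\Pi+2\alpha^2u\sqrt h\,(wa'-w'a),\qquad
{\cal N}=\frac{v(v-h)\Psi-2\alpha^2hwa}{\sqrt h}.
\end{equation}
Differentiate ${\cal R}$ using Eqs.~(\ref{eqP}), (\ref{eqa}) and (\ref{w2}). The terms without an explicit $\nu$ add up to
$\frac{uv}{\sqrt h}\Psi'\,(vq'+2\alpha^2ww')$, which vanishes by Eq.~(\ref{first}). What remains is
\begin{equation}
{\cal R}'=\frac{\nu^2}{u}\,{\cal N}+2i\nu\alpha^2\,\frac{(v+h)\phi w}{u\sqrt h}\,b .
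\end{equation}
To remove the singular factor $1/u$ from the first term, write ${\cal N}=e^{-i\nu r_*}\hat{\cal N}$. Then
\begin{equation}
({\cal R}-i\nu{\cal N})'=i\nu\,e^{-i\nu r_*}\left[-\hat{\cal N}'+2\alpha^2\frac{(v+h)\phi w}{u\sqrt h}\,\hat b\right].
\end{equation}
The ingoing condition makes ${\cal R}-i\nu{\cal N}$ vanish at the horizon, and ${\cal N}\to0$ at infinity. Therefore
\begin{equation}
\label{Tdef}
{\cal R}(\infty)=i\nu\,{\cal T}_\nu,\qquad
{\cal T}_\nu=\int_{r_H}^\infty dr\,e^{-i\nu r_*}\left[-\hat{\cal N}'+2\alpha^2\frac{(v+h)\phi w}{u\sqrt h}\,\hat b\right].
\end{equation}
Since $q-1=O(r^{-6})$, we have ${\cal R}(\infty)=4\alpha^2w_2a_\infty$, which proves Eq.~(\ref{ward}). The integrand is bounded at
the horizon, where $\phi/u$ is finite, and it is $O(r^{-2})$ at infinity. So ${\cal T}_\nu$ is continuous in $\nu$ by dominated
convergence.

For the solutions (\ref{static}) we have $b=0$, so ${\cal T}_0={\cal N}_H$. Substituting
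$v_H\Psi_H=h_H[(1+\Delta)\Psi_\infty-c\Delta]$ and $a_H=cw_H$ gives Eq.~(\ref{T0}).

\section{The Two Crossover Functions}
\label{AppC}

\paragraph{Near the critical point.} Let $\varepsilon\to0$ with $\nu/\varepsilon^2$ fixed, and work at leading order in $\alpha$. Then
$u=r^2-r^{-2}$ and $\phi=4(1-r^{-2})$. At lowest order $\Psi=1$, and both $a$ and $b$ obey the zero mode equation, so that
$a=c\,\varepsilon\chi$ and $b=\tilde c\,\varepsilon\chi$. In the probe limit, the Yang-Mills fluctuations in this regime were studied in \cite{HP}. We need
\begin{equation}
\chi(1)^2=\frac1{16},\qquad \int_1^\infty\frac{r\phi\chi^2}{u}\,dr=\frac{11}{96},\qquad
\int_1^\infty\frac{\chi^4}{r}\,dr=\frac1{560}.
\end{equation}
We evaluate Eq.~(\ref{Tdef}) and integrate Eq.~(\ref{wronskian}). In the latter, the $\nu^2/u$ term is treated as in
Appendix~\ref{AppB}; together with the lower endpoint it contributes $-i\nu(\sqrt h\,w\hat b)_H$. The results are
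\begin{align*}
4\alpha^2\varepsilon\,a_\infty&=i\nu\alpha^2\varepsilon^2\left(\frac1{48}-\frac c8+\frac{11}{24}\tilde c\right),\\
2\varepsilon\,b_\infty&=i\nu\varepsilon^2\left(\frac{11}{96}(1-2c)-\frac{\tilde c}{16}\right)+\frac{\varepsilon^4}{560}\,\tilde c ,
\end{align*}
or equivalently
\begin{equation}
\label{sources}
a_\infty=-\frac{i\nu\varepsilon}{192}\,(6c-22\tilde c-1),\qquad
b_\infty=-\frac{i\nu\varepsilon}{192}\,(22c+6\tilde c-11)+\frac{\varepsilon^3}{1120}\,\tilde c .
\end{equation}
Both sources vanish when
\begin{equation}
\tilde c=\frac{11}{130}\,\frac{\nu}{\nu+i\Gamma},\qquad c=\frac16+\frac{11}{3}\,\tilde c,\qquad \Gamma=\frac{9\,\varepsilon^2}{4550}.
\end{equation}
To order $\varepsilon^2$, $\hat\Psi_H$ equals $1-c\Delta$ plus the $O(\nu)$ term of the isotropic phase. That term is imaginary and
does not affect $|\hat\Psi_H|^2$ at this order. Equations (\ref{flux}) and (\ref{Q}) then give
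\begin{equation}
\frac{4\pi\eta_{xy}(\nu)}{s}=Q(c)+\xi|\tilde c|^2
=1+\alpha^2\varepsilon^2\left[\frac5{288}+\frac18\cdot\frac{130}{9}\,|\tilde c|^2\right],
\end{equation}
which is Eq.~(\ref{crossTc}).

The first of Eqs.~(\ref{sources}) agrees with the boundary value of $\delta A^1_y$ in Sec.~3.2 of \cite{BO}. In the second, \cite{BO} has
no $\varepsilon^3$ term and has the opposite sign for $22c-11$. Symmetry decides this sign. Without the $\varepsilon^3$ term, the
linear part of the map $(c,\tilde c)\mapsto(a_\infty,b_\infty)$ is that of the normal phase, so it must commute with $\tau^3$ rotations.
Equation (\ref{sources}) does so, and the version with the opposite sign does not.

As a check, for $\nu\gg\Gamma$ we have $(c,\tilde c)=(\frac{31}{65},\frac{11}{130})$. The near boundary expansion of $\Psi$ in \cite{BO}
gives $(5c-11\tilde c)/48$ for the coefficient of $\alpha^2\varepsilon^2$. With our values this is $63/2080$, in agreement with the horizon flux.

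\paragraph{Small source.} Consider nodeless backgrounds with source $w_0>0$ which converge to a spontaneously broken one as $w_0\to0$. Take an
ingoing solution with $a_\infty=b_\infty=0$. Equation (\ref{eqa}) gives $a\simeq a_2/r^2$ at large $r$. Now $q-1=O(r^{-4}\ln r)$, so
$(q-1)\Pi$ and ${\cal N}$ still vanish at infinity, and Eq.~(\ref{Tdef}) becomes
\begin{equation}
\label{sourced}
-4\alpha^2w_0\,a_2=i\nu\,{\cal T}_\nu .
\end{equation}
Normalize the solution by $|\hat Y_H|=1$, and let $w_0,\nu\to0$ at fixed ratio. Every limit point is a nonzero static solution of the
form (\ref{static}), with $a_2=cw_2$. Equations (\ref{sourced}) and (\ref{T0}) require
\begin{equation}
-\Omega\,c=i\nu\,(c_*\Psi_\infty-c),
\end{equation}
with $\Omega$ as in Eq.~(\ref{crosssource}). Hence $\Psi_\infty\neq0$, and after rescaling to $\Psi_\infty=1$ the limit is unique, with
$c=c_*\,\nu/(\nu+i\Omega)$. Substitution in Eq.~(\ref{Q}) gives Eq.~(\ref{crosssource}).

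\end{document}
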